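# A short proof of the triviality of closed quasi-Einstein manifolds with $m\le -2$ and $\lambda\le 0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Carvalho and Costa-Filho proved that a closed $m$-quasi-Einstein manifold with $m\le-2$ and $\lambda\le0$ is trivial. Their proof uses the principal eigenfunction of a non-self-adjoint elliptic operator. We give a short, self-contained proof by integrating the divergence of an explicit vector field. It uses no elliptic theory and does not distinguish gradient from non-gradient fields. The same argument gives a sharp $L^2$ bound for the vector field when $\lambda>0$.

## 1. Introduction

An *$m$-quasi-Einstein manifold* is a Riemannian manifold $(M^n,g)$, $n\ge2$, with a smooth vector field $X$ such that

$$
\operatorname{Ric}+\frac12\mathcal L_Xg-\frac1m X^\flat\otimes X^\flat=\lambda g, \tag{1}
$$

where $m\neq0$ and $\lambda$ are constants. It is *trivial* if $X\equiv0$.

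**Theorem.** *Let $(M^n,g,X,\lambda)$ be a closed $m$-quasi-Einstein manifold with $m\le-2$. If $\lambda\le0$, then $X\equiv0$. More generally, for any $\lambda\in\mathbb R$, either $X\equiv0$ or*

$$
0<\int_M|X|^2\le |m|\,\lambda\operatorname{Vol}(M). \tag{2}
$$

### Previous results

Let $M$ be closed and $\lambda\le0$. Triviality for gradient $X$ goes back to Kim and Kim [4]; see [3, Proposition 2.4]. Colling and Dunajski [3, Theorem 1.3] proved triviality for arbitrary $X$ when $m\le2-n$, and conjectured it for all $m<0$. De Carvalho and Costa-Filho [2] proved it for $m\le-2$. This is their main theorem and is the first assertion above. Wang [5] has since obtained quantitative estimates for approximate solutions in dimensions three and four.

The only earlier proof for the whole range $m\le-2$ that I know is the one in [2]. For $m<-2$, it first derives a scalar elliptic equation for

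$$
F=\lambda+\frac{|X|^2-\operatorname{div}X}{m},
$$

and then proceeds in four steps.

1. It takes a positive principal eigenfunction $\phi$ of the operator in that equation, which is in general not self-adjoint. The existence of $\phi$ is quoted from [1] and rests on the Krein–Rutman theorem and elliptic theory.
2. It shows by a weighted energy identity that the principal eigenvalue is positive if $X$ is not a gradient.
3. It conjugates the operator by $\phi$ and applies the maximum principle to $F/\phi$.
4. It treats gradient fields by another argument, with subcases $\lambda<0$ and $\lambda=0$.

The endpoint $m=-2$ is handled in [2] by an integral identity.

### What is new

We replace all four steps by the pointwise identity (9) below, integrated over the set where $F<0$, and the second-derivative test at one point. No auxiliary equation is solved. The only global tools are the divergence theorem and the existence of regular values. Neither connectedness nor orientability is needed. The bound (2) takes no extra work, and I have not found it in the literature.

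The local identities in Section 2 are not new. They are rescaled forms of identities in [2, Lemma 30 and Proposition 31], and we derive them directly from (1). The exponent $q$ below is the one that [2, Lemma 33] applies to the eigenfunction. Our observation is that it can be applied to the positive part of $-F$ itself, by a standard truncation, and that the eigenfunction is then unnecessary. The test at a maximum point is in the spirit of [4]. The integral identity used at $m=-2$ is that of [2, Corollary 25]. No result from these papers is assumed below.

## 2. A local computation

Put

$$
p=-\frac m2\ge1,\qquad q=p-1\ge0,\qquad Y=\frac Xp,
$$

and define

$$
u=p|Y|^2-\operatorname{div}Y-2\lambda,\qquad Z=\nabla u+uY .
$$

Thus $u=-2F$. We also write

$$
\omega_{ij}=\nabla_iY_j-\nabla_jY_i,\qquad |\omega|^2=\tfrac12\omega_{ij}\omega^{ij},\qquad W_i=\omega_{ij}Y^j .
$$

**Lemma.** *Every solution of (1) satisfies*

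$$
\operatorname{div}Z=q\operatorname{div}W,\qquad \operatorname{div}W=\langle Y,Z\rangle+|\omega|^2. \tag{3}
$$

*Proof.* Equation (1) reads

$$
2R_{ij}=2\lambda g_{ij}-pT_{ij},\qquad\text{where}\quad T_{ij}=\omega_{ij}+2\nabla_jY_i+Y_iY_j. \tag{4}
$$

The contracted Bianchi identity gives $\nabla^iT_{ij}=\frac12\nabla_j\operatorname{tr}T$. Since $\nabla^i\nabla_jY_i=\nabla_j\operatorname{div}Y+R_{ij}Y^i$, this says

$$
\nabla^i\omega_{ij}+2\nabla_j\operatorname{div}Y+2R_{ij}Y^i+(\operatorname{div}Y)Y_j+Y^i\nabla_iY_j
=\nabla_j\operatorname{div}Y+Y^i\nabla_jY_i .
$$

As $Y^i\omega_{ij}=-W_j$, we can rewrite it as

$$
\nabla^i\omega_{ij}-W_j+\nabla_j\operatorname{div}Y+(\operatorname{div}Y)Y_j+2R_{ij}Y^i=0. \tag{5}
$$

Contracting (4) with $Y^i$ gives

$$
2R_{ij}Y^i=2\lambda Y_j+pW_j-p\nabla_j|Y|^2-p|Y|^2Y_j .
$$

Substituting this into (5), we obtain

$$
Z_j=\nabla^i\omega_{ij}+qW_j. \tag{6}
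$$

Every two-form satisfies $\nabla^j\nabla^i\omega_{ij}=0$, so the divergence of (6) is the first identity in (3). Since $\langle Y,W\rangle=0$, equation (6) also gives

$$
\operatorname{div}W=Y^j\nabla^i\omega_{ij}+\omega_{ij}\nabla^iY^j=\langle Y,Z\rangle+|\omega|^2. \qquad\square
$$

## 3. Proof of the theorem

Assume $X\not\equiv0$, and let $\bar u$ be the mean value of $u$ over $M$. Integrating the definition of $u$ gives

$$
\bar u+2\lambda=\frac{1}{p\operatorname{Vol}(M)}\int_M|X|^2>0. \tag{7}
$$

It suffices to prove

$$
\bar u\le0. \tag{8}
$$

Indeed, since $2p=|m|$, (7) and (8) give (2), and in particular $\lambda>0$.

**The case $m<-2$.** Here $q>0$, and we show that $u\le0$ everywhere. Suppose instead that $U=\{u>0\}$ is nonempty. On $U$, the Lemma gives

$$
\operatorname{div}(u^qZ)=qu^{q-1}\langle\nabla u,Z\rangle+qu^q\bigl(\langle Y,Z\rangle+|\omega|^2\bigr).
$$

Since $\nabla u+uY=Z$, this is

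$$
\boxed{\ \operatorname{div}(u^qZ)=q\,u^{q-1}|Z|^2+q\,u^q|\omega|^2 .\ } \tag{9}
$$

Let $\varepsilon\in(0,\max u)$ be a regular value of $u$. The set $\{u\ge\varepsilon\}$ is compact with smooth, possibly empty, boundary. The field $(u^q-\varepsilon^q)Z$ is smooth on this set and vanishes on its boundary. By (9) and the divergence theorem,

$$
q\int_{\{u\ge\varepsilon\}}u^{q-1}|Z|^2
\le\int_{\{u\ge\varepsilon\}}\operatorname{div}(u^qZ)
=\varepsilon^q\int_{\{u\ge\varepsilon\}}\operatorname{div}Z
\le\varepsilon^q\int_M|\operatorname{div}Z| .
$$

By Sard's theorem we may let $\varepsilon\downarrow0$ through regular values. The right side tends to $0$, while the sets $\{u\ge\varepsilon\}$ increase to $U$. Hence $Z=0$ on $U$, that is,

$$
Y=-\nabla\log u\quad\text{on }U.
$$

A maximum point of $u$ lies in $U$. At that point $Y=0$ and $\operatorname{div}Y=-\Delta\log u\ge0$, where $\Delta=\operatorname{div}\nabla$. The definition of $u$ and (7) now give

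$$
\max u\le-2\lambda<\bar u,
$$

which is impossible. Thus $u\le0$, and (8) follows.

**The case $m=-2$.** Here $p=1$. We integrate the second identity in (3), integrate by parts, and use $\int_Mu^2\ge\bar u^2\operatorname{Vol}(M)$:

$$
0\ge\int_M\langle Y,Z\rangle
=\int_Mu\bigl(|Y|^2-\operatorname{div}Y\bigr)
=\int_Mu(u+2\lambda)
\ge\bar u(\bar u+2\lambda)\operatorname{Vol}(M).
$$

By (7), this gives (8). $\qquad\blacksquare$

## 4. Remarks

**A pointwise bound.** For $m<-2$ we proved that $u\le0$ on every nontrivial closed solution. In terms of $X$, this is

$$
|X|^2-\operatorname{div}X\le|m|\lambda .
$$

**Sharpness.** Let $n\ge3$ and $\lambda>0$, and let $N^{n-1}$ be a round sphere with $\operatorname{Ric}_N=\lambda g_N$. The product $S^1\times N$, with $g=dt^2+g_N$ and $X=\sqrt{|m|\lambda}\,\partial_t$, solves (1) for every $m<0$; see also [3, §2.3]. It gives equality both in (2) and in the pointwise bound.

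**The range $-2<m<0$.** Here $q<0$, so $\varepsilon^q$ no longer tends to zero. The argument does not settle the Colling–Dunajski conjecture in this range.
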